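# A short proof of well-posedness for the Muskat problem with two free interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escher, Matioc and Walker proved that the periodic Muskat problem with two free interfaces is well posed in little Hölder spaces, for arbitrary data satisfying the Rayleigh–Taylor condition. We give a short proof. An explicit conformal map shows that, up to a compact operator, the linearized problem is diagonal with entries $a|D|+c\,\partial_x$. Harmonic extension turns each entry into a transport equation, which we integrate along characteristics. The inverse function theorem then gives the result. The same proof covers surface tension.

## 1. Introduction

### The theorem

Let $\mathbb S=\mathbb R/2\pi\mathbb Z$. Let $\mathfrak h^s$ be the closure of the smooth functions in $C^s(\mathbb S)$, with norm $\|\cdot\|_s$, and define $\mathfrak h^s(\Omega)\subset C^s(\overline\Omega)$ in the same way. Put
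$$\Omega(\phi_0,\phi_1)=\{(x,y)\in\mathbb S\times\mathbb R:\ \phi_0(x)<y<\phi_1(x)\},\qquad N_\phi u=(u_y-\phi'u_x)|_{y=\phi}.$$
Thus $N_\phi=\sqrt{1+\phi'^2}\,\partial_\nu$, where $\nu$ is the upward unit normal. Let $\kappa(\phi)=\phi''(1+\phi'^2)^{-3/2}$.

Fix $\alpha\in(0,1)$, $d<0$, $k,\mu_\pm,\rho_\pm>0$, gravity $g\ge0$, and surface tensions $\gamma_1,\gamma_2\ge0$. The interfaces $X=(f,h)$ and the bottom datum $b$ determine the potentials $u_\pm$ by
$$
\begin{gathered}
\Delta u_-=0\ \text{ in }\Omega(d,f),\qquad \Delta u_+=0\ \text{ in }\Omega(f,h),\qquad u_-=b\ \text{ on }y=d,\\
u_--u_+=J_1\ \text{ and }\ \mu_-^{-1}N_fu_-=\mu_+^{-1}N_fu_+\ \text{ on }y=f,\qquad u_+=J_2\ \text{ on }y=h,
\end{gathered}\tag{1}
$$
where $J_1=g(\rho_--\rho_+)f-\gamma_1\kappa(f)$ and $J_2=g\rho_+h-\gamma_2\kappa(h)$. The Muskat problem is
$$X_t+\Psi(X,b(t))=0,\qquad X(0)=X_0,\qquad \Psi:=\Big(\frac{k}{\mu_\pm}N_fu_\pm,\ \frac{k}{\mu_+}N_hu_+\Big).\tag{2}$$

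Set $m_j=1$ if $\gamma_j=0$, and $m_j=3$ if $\gamma_j>0$. Define
$$E_0=(\mathfrak h^{1+\alpha})^2,\qquad E_1=\mathfrak h^{m_1+1+\alpha}\times\mathfrak h^{m_2+1+\alpha},\qquad \mathcal V=\{(f,h)\in E_1:\ d<f<h\}.$$
A *classical Hölder solution* on an interval $I$ consists of $X\in C(I,\mathcal V)\cap C^1(I,E_0)$ and potentials $u_\pm(t)$ of class $\mathfrak h^{2+\alpha}$ satisfying (1) and (2).

The pressures are $p_\pm=u_\pm-g\rho_\pm y$. Let $\mathcal O\subset\mathcal V\times\mathfrak h^{2+\alpha}$ be the set of pairs $(X,b)$ satisfying the Rayleigh–Taylor condition on each interface without surface tension:
$$\partial_\nu p_--\partial_\nu p_+<0\ \text{ on }y=f\quad(\text{if }\gamma_1=0),\qquad \partial_\nu p_+<0\ \text{ on }y=h\quad(\text{if }\gamma_2=0).$$
For $\tau>0$, write $\mathbb E_0=C([0,\tau],E_0)$ and $\mathbb E_1=C([0,\tau],E_1)\cap C^1([0,\tau],E_0)$. Throughout, "analytic" maps are real-analytic.

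**Theorem.** *Let $0<T\le\infty$, $b\in C([0,T),\mathfrak h^{2+\alpha})$ and $(X_0,b(0))\in\mathcal O$.*

**(a)** *There is a maximal $T_0\in(0,T]$ such that (1)–(2) has a classical Hölder solution on $[0,T_0)$ with $(X(t),b(t))\in\mathcal O$.*

**(b)** *Every classical Hölder solution with the same data agrees with this one on their common interval. It need not be assumed to stay in $\mathcal O$.*

**(c)** *Let $\tau<T_0$. For all data near $(X_0,b)$ in $E_1\times C([0,\tau],\mathfrak h^{2+\alpha})$, the solution exists and stays in $\mathcal O$ on $[0,\tau]$. As an element of $\mathbb E_1$, it depends continuously, and even analytically, on the data.*

**(d)** *At every point of $\mathcal O$, the operator $-D_X\Psi$ with domain $E_1$ generates a strongly continuous analytic semigroup on $E_0$.*

For $\gamma_1=\gamma_2=0$, this is the main theorem of Escher, Matioc and Walker [EMW, Theorem 2.1], together with their parabolicity statement. For $\gamma_1,\gamma_2>0$, it is their Theorem 7.1. A reader interested only in the first case can take $m=m_j=1$ throughout.

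As in the abstract theory [Lu] invoked in [EMW], maximality refers to continuation within the domain of parabolicity $\mathcal O$. The final remark shows that continuous dependence is false beyond it.

### Previous work

Escher, A.-V. Matioc and B.-V. Matioc [EMM] treated data near flat states. For general data, the only proof of the Hölder statement that I know is the one in [EMW]. It solves (1) using the Agmon–Douglis–Nirenberg theory of elliptic systems. It then estimates three entries of $D_X\Psi$ separately, using partitions of unity, explicit symbols of frozen boundary value problems, and a Fourier multiplier theorem. Finally, it applies the theory of Da Prato and Grisvard [DG, Lu].

Later papers reach lower regularity in related settings:

- Nguyen and Pausader [NP] treat one interface in subcritical Sobolev spaces by paradifferential calculus.
- Bierler and Matioc [BM] treat three fluids in the plane by layer potentials, Rellich identities and [Lu].
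- Abels, Matioc and Walker [AMW] treat one interface in critical Besov spaces by singular integral estimates, localization and [Lu].

These results do not contain the theorem above.

### What is new

The contribution is the proof, which uses none of the machinery just listed. It rests on two observations.

1. Compact operators are norm closed, so $D_X\Psi$ need only be identified, modulo compact operators, for a dense set of interfaces. If $\phi$ is a trigonometric polynomial, then $z\mapsto z+i\phi(z)$ flattens its graph conformally and turns $N_\phi$ into $\partial_y$. This gives both the solvability of (1) and the diagonal form of $D_X\Psi$.
2. Up to simple commutators, harmonic extension turns $\partial_t+a|D|+c\,\partial_x$ into the vector field $\partial_t-a\,\partial_y+c\,\partial_x$. The Rayleigh–Taylor condition $a>0$ says that backward characteristics move away from the boundary. One integration along them gives maximal regularity.

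Analytic dependence on $(X_0,b)$, and the case of surface tension on just one interface, need no further argument.

Several ingredients are borrowed. The Dirichlet–Neumann formulation, and a paradifferential version of the principal part, appear in [NP]. That planar Dirichlet–Neumann maps equal $|D|$ up to smoothing is classical for smooth curves; see [GPPS]. Formula (5) is Lannes' shape derivative [La]. Obtaining maximal regularity from a semigroup description of the norm is the idea of [DG], and [CHN] gives another way to avoid cutoffs in Schauder estimates. Our treatment of compact terms is a variant of a perturbation theorem of Desch and Schappacher [DS]. The time shift in Section 5 is Hamilton's [Ha]. We prove everything we need from this list.

### Tools

Let $H$ be the periodic Hilbert transform, with symbol $-i\operatorname{sgn}n$, and let $\Lambda=H\partial_x=|D|$. We use two classical estimates.

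**Schauder** [GT, Theorems 6.14 and 6.19]. Let $\mathcal A$ be a scalar, uniformly elliptic, second-order operator on the annulus $\Sigma=\mathbb S\times[0,1]$. Suppose it has $C^{j+\alpha}$ coefficients, $j\ge0$, and no zeroth-order term. Then $v\mapsto(\mathcal Av,v|_{\partial\Sigma})$ is an isomorphism from $C^{j+2+\alpha}(\Sigma)$ onto $C^{j+\alpha}(\Sigma)\times C^{j+2+\alpha}(\partial\Sigma)$.

**Privalov** [Zy, Chapter III, §13]. $H$ is bounded on $C^s(\mathbb S)$, and hence on $\mathfrak h^s$, for $0<s\notin\mathbb N$.

In particular, $\Lambda:\mathfrak h^{2+\alpha}\to\mathfrak h^{1+\alpha}$ is Fredholm of index zero: its kernel is the constants and its range is the functions of mean zero. Note also that Fejér means converge strongly to the identity on $\mathfrak h^s$, since they are contractions and converge on smooth functions.

Beyond this we use only elementary facts about harmonic functions and textbook functional analysis.

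## 2. One layer

For linear expressions with values in $\mathfrak h^{1+\alpha}$, the sign $\equiv$ means that the difference is a compact operator. For example, for fixed $B\in\mathfrak h^{2+\alpha}$,
$$\Lambda(B\eta)\equiv B\Lambda\eta\qquad(\eta\in\mathfrak h^{2+\alpha}).\tag{3}$$
Indeed, the difference is $H(B'\eta)+(HB-BH)\eta'$. The first term is compact because the embedding $\mathfrak h^{2+\alpha}\subset\mathfrak h^{1+\alpha}$ is. The second has finite rank if $B$ is a trigonometric polynomial, so it is compact in general by approximation.

Let $\phi=(\phi_0,\phi_1)$ and $\psi=(\psi_0,\psi_1)$ belong to $(\mathfrak h^{2+\alpha})^2$, with $\phi_0<\phi_1$. Let $u$ be harmonic in $\Omega=\Omega(\phi_0,\phi_1)$, with $u=\psi_j$ on $y=\phi_j$. Set
$$G_j(\phi)\psi=N_{\phi_j}u,\qquad (V_j,B_j)=(u_x,u_y)|_{y=\phi_j},\qquad \sigma_0=-1,\quad\sigma_1=1.$$

Write $u(x,y)=v\big(x,\frac{y-\phi_0}{\phi_1-\phi_0}\big)$. Then $v$ solves a Dirichlet problem on $\Sigma$ whose $C^\alpha$ coefficients depend analytically on $\phi$. By Schauder's theorem and analyticity of operator inversion, the solution operator $\psi\mapsto v\in C^{2+\alpha}(\Sigma)$ exists and is analytic in $\phi$. Smooth data give smooth $v$, so by density $v\in\mathfrak h^{2+\alpha}(\Sigma)$. Consequently
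$$G_j(\phi)\in\mathcal L\big((\mathfrak h^{2+\alpha})^2,\mathfrak h^{1+\alpha}\big)\qquad\text{and}\qquad V_j,B_j\in\mathfrak h^{1+\alpha}$$
depend analytically on the data. Also $u\in\mathfrak h^{2+\alpha}(\Omega)$: in the formula for $u$, approximate first $v$ by smooth functions on $\mathbb S\times\mathbb R$, and then $\phi$ by smooth functions.

**Lemma 1.** *For fixed $\phi$, we have $G_j(\phi)\psi\equiv\sigma_j\Lambda\psi_j$.*

*Proof.* By the reflection $y\mapsto-y$, it suffices to treat $j=0$. Since $G_0(\phi)$ is norm continuous in $\phi$, we may assume that $\phi_0$ is a trigonometric polynomial.

Then $Z(z)=z+i\phi_0(z)$ is an entire function of $z=x+iy$, and it commutes with translation by $2\pi$. On $y=0$,
$$Z=(x,\phi_0(x)),\qquad Z_y=iZ'=(-\phi_0'(x),1).$$
This vector points strictly into $\Omega$, so $Z$ maps some strip $\mathbb S\times(0,\delta)$ into $\Omega$.

The function $w=u\circ Z-e^{-y\Lambda}\psi_0$ is harmonic in that strip and vanishes on $y=0$. The maximum principle gives $|w|\le2\|\psi\|_\infty$. By odd reflection, $w$ is harmonic for $|y|<\delta$. Interior derivative estimates now give
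$$\|G_0(\phi)\psi+\Lambda\psi_0\|_{C^2}=\|w_y(\cdot,0)\|_{C^2}\le C\|\psi\|_\infty .$$
The embedding $C^2\subset\mathfrak h^{1+\alpha}$ is compact. ∎

**Lemma 2.** *The derivative of $(\phi,\psi)\mapsto G_j(\phi)\psi$ in the direction $(\dot\phi,\dot\psi)\in(\mathfrak h^{2+\alpha})^4$ satisfies*
$$D[G_j(\phi)\psi](\dot\phi,\dot\psi)\equiv\sigma_j\big(\Lambda\dot\psi_j-B_j\Lambda\dot\phi_j\big)-V_j\dot\phi_j'.\tag{4}$$

*Proof.* Both sides are norm continuous in $(\phi,\psi)$, so we may assume that $\phi$ and $\psi$ are smooth.

Take smooth directions first, and let $u^\varepsilon$ correspond to $(\phi+\varepsilon\dot\phi,\psi+\varepsilon\dot\psi)$. By Schauder's theorem at every order, $u^\varepsilon$ is smooth in $(\varepsilon,x,y)$ up to the boundary. The function $\dot u=\partial_\varepsilon u^\varepsilon|_{\varepsilon=0}$ is harmonic. Differentiating the boundary conditions gives $\dot u=\dot\psi_j-B_j\dot\phi_j$ on $y=\phi_j$.

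Since $u_{yy}=-u_{xx}$, the left side of (4) equals
$$N_{\phi_j}\dot u+(u_{yy}-\phi_j'u_{xy})\dot\phi_j-u_x\dot\phi_j'
=G_j(\phi)(\dot\psi-B\dot\phi)-(V_j\dot\phi_j)',\tag{5}$$
where $B\dot\phi=(B_0\dot\phi_0,B_1\dot\phi_1)$. As $B_j$ and $V_j$ are smooth, the last expression gives the derivative in all directions, by density. Now apply Lemma 1 and (3), and drop the compact term $V_j'\dot\phi_j$. ∎

## 3. The linearized Muskat operator

**Proposition 3.** *For $(X,b)\in\mathcal V\times\mathfrak h^{2+\alpha}$, problem (1) has a unique solution of class $\mathfrak h^{2+\alpha}$. The map $\Psi:\mathcal V\times\mathfrak h^{2+\alpha}\to E_0$ is analytic, and*
$$D_X\Psi=A+K,\qquad A=\operatorname{diag}\big(a_j\Lambda^{m_j}+c_j\partial_x\big)_{j=1,2}.\tag{6}$$
*Here $a_j,c_j\in\mathfrak h^{1+\alpha}$ and the compact operator $K:E_1\to E_0$ depend continuously on $(X,b)$. Moreover, $\mathcal O=\{a_1>0,\ a_2>0\}$. In particular, $\mathcal O$ is open.*

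*Proof.* If $b=J_1=J_2=0$ in (1), Green's identity gives
$$\mu_-^{-1}\int|\nabla u_-|^2+\mu_+^{-1}\int|\nabla u_+|^2=0,$$
so $u_\pm=0$. This proves uniqueness.

Let $\psi_\pm$ be the traces of $u_\pm$ on $y=f$, so that $\psi_-=\psi_++J_1$. To solve (1), we need $\psi_+\in\mathfrak h^{2+\alpha}$ such that
$$\mu_-^{-1}G_1(d,f)(b,\psi_++J_1)-\mu_+^{-1}G_0(f,h)(\psi_+,J_2)=0.$$
By Lemma 1, the operator acting on $\psi_+$ is a compact perturbation of $(\mu_-^{-1}+\mu_+^{-1})\Lambda$, so it is Fredholm of index zero. It is injective by uniqueness, and hence invertible. Thus $\psi_\pm$ exist and, like $\Psi$, depend analytically on $(X,b)$.

Denote derivatives in the direction $(\dot f,\dot h)\in E_1$ by dots. Let $(V_\pm,B_\pm)=\nabla u_\pm|_{y=f}$ and $(V,B)=\nabla u_+|_{y=h}$. Since $\dot\psi_\pm,\dot J_j\in\mathfrak h^{2+\alpha}$ are bounded linear functions of $(\dot f,\dot h)$, Lemma 2 gives
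$$
\begin{aligned}
k^{-1}\mu_-\dot\Psi_1&\equiv\ \ \Lambda\dot\psi_--B_-\Lambda\dot f-V_-\dot f',\\
k^{-1}\mu_+\dot\Psi_1&\equiv-\Lambda\dot\psi_++B_+\Lambda\dot f-V_+\dot f',\\
k^{-1}\mu_+\dot\Psi_2&\equiv\ \ \Lambda\dot J_2-B\Lambda\dot h-V\dot h'.
\end{aligned}
$$
Adding the first two lines eliminates the unknown traces:
$$k^{-1}(\mu_-+\mu_+)\dot\Psi_1\equiv\Lambda\dot J_1-(B_--B_+)\Lambda\dot f-(V_-+V_+)\dot f'.$$
Put $k_1=k/(\mu_-+\mu_+)$ and $k_2=k/\mu_+$. We obtain (6) with $c_1=-k_1(V_-+V_+)$, $c_2=-k_2V$, and the following coefficients $a_j$.

On an interface without surface tension, we have respectively
$$
\begin{aligned}
a_1&=k_1\big(g(\rho_--\rho_+)-B_-+B_+\big)=k_1\,\partial_y(p_+-p_-)|_{y=f},\\
a_2&=k_2(g\rho_+-B)=-k_2\,\partial_yp_+|_{y=h}.
\end{aligned}
$$
In this case $p_+-p_-$, respectively $p_+$, vanishes on the interface, so its gradient is normal there. Its $y$-derivative therefore has the sign of its normal derivative. Hence $a_j>0$ is exactly the Rayleigh–Taylor condition.

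On an interface with surface tension, all terms of order less than three are compact. By (3) and $-\partial_x^2=\Lambda^2$, we have respectively
$$a_1=k_1\gamma_1(1+f'^2)^{-3/2}>0,\qquad a_2=k_2\gamma_2(1+h'^2)^{-3/2}>0.$$

In all cases $a_j$ and $c_j$ are continuous in $(X,b)$, and hence so is $K=D_X\Psi-A$. ∎

## 4. The linear equation

We write $[\cdot]_\alpha$ for the Hölder seminorm in $x$.

**Lemma 4.** *Let $m\in\{1,3\}$ and $a,c\in C([0,\tau],\mathfrak h^{1+\alpha})$, with $a\ge a_0>0$. There is a constant $C$ with the following property. If $w\in C([0,\tau],\mathfrak h^{m+1+\alpha})\cap C^1([0,\tau],\mathfrak h^{1+\alpha})$ and $F=w_t+a\Lambda^mw+cw_x$, then for all $t_1\le\tau$,*
$$\sup_{[0,t_1]}\|w\|_{m+1+\alpha}\le C\Big(\|w(0)\|_{m+1+\alpha}+\sup_{[0,t_1]}\big(\|F\|_{1+\alpha}+\|w\|_{1+\alpha}\big)\Big).$$

*Proof.* **A kernel bound.** For $y>0$, the operator $P_y=e^{-y\Lambda^m}$ is convolution on $\mathbb R$ with $q_y(x)=y^{-1/m}q(y^{-1/m}x)$, where $\hat q(\xi)=e^{-|\xi|^m}$. For $m=1$, this is the Poisson kernel. The function $\xi^je^{-|\xi|^m}$ is integrable and its second derivative is a finite measure, so $|q^{(j)}(x)|\le C_j(1+x^2)^{-1}$. For $j\ge0$ it follows that
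$$\|\zeta\,\partial_x^jP_y\omega-\partial_x^jP_y(\zeta\omega)\|_\infty
\le[\zeta]_\alpha\|\omega\|_\infty\int_{\mathbb R}|x|^\alpha|q_y^{(j)}(x)|\,dx
\le C_j\,y^{\frac{\alpha-j}{m}}[\zeta]_\alpha\|\omega\|_\infty.\tag{7}$$
Taking $\omega=1$ gives
$$\|\zeta-P_y\zeta\|_\infty\le Cy^{\frac{\alpha}{m}}[\zeta]_\alpha,\qquad
\|\partial_x^jP_y\zeta\|_\infty\le C_j\,y^{\frac{\alpha-j}{m}}[\zeta]_\alpha\quad(j\ge1).\tag{8}$$

**A transport equation.** Work on $[0,t_1]$, and put
$$M=\|w(0)\|_{m+1+\alpha}+\sup_{[0,t_1]}\big(\|F\|_{1+\alpha}+\|w\|_{m+1+\alpha/2}\big).$$
The function $v=w_x$ satisfies
$$v_t+a\Lambda^mv+cv_x=R:=F_x-a_x\Lambda^mw-c_xw_x .$$
By Privalov's theorem, $[R]_\alpha+\|\Lambda^mv\|_\infty+\|v_x\|_\infty\le CM$.

Let $Q=\partial_x^{m+1}P_y$, $W(t,x,y)=Qv$ and $\theta=(1-\alpha)/m>0$. Since $Q\Lambda^mv=-W_y$, applying $Q$ to the equation for $v$ gives
$$W_t-aW_y+cW_x=QR+(aQ-Qa)\Lambda^mv+(cQ-Qc)v_x .$$
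Also $W|_{t=0}=\partial_xP_y\,\partial_x^{m+1}w(0)$. By (7) and (8),
$$|W_t-aW_y+cW_x|\le CMy^{-1-\theta},\qquad |W(0,x,y)|\le CMy^{-\theta}.$$

Follow the characteristic $\dot x=c$, $\dot y=-a$ backwards from $(t,x,y)$. At time $s\le t$, its height is at least $y+a_0(t-s)$. Therefore
$$|W(t,x,y)|\le CMy^{-\theta}+CM\int_0^t\big(y+a_0(t-s)\big)^{-1-\theta}ds\le CMy^{-\theta}.\tag{9}$$

**Back to the boundary.** Let $\zeta=\partial_x^{m+1}w(t)$, so that $W=\partial_xP_y\zeta$. For $r,\varepsilon>0$, apply (8) and (9) with $y=(\varepsilon r)^m$:
$$|\zeta(x+r)-\zeta(x)|\le2\|\zeta-P_y\zeta\|_\infty+r\|\partial_xP_y\zeta\|_\infty
\le C\big(\varepsilon^\alpha[\zeta]_\alpha+\varepsilon^{\alpha-1}M\big)r^\alpha.$$
Since $[\zeta]_\alpha$ is finite, choosing $C\varepsilon^\alpha=1/2$ gives $[\zeta]_\alpha\le CM$. Hence $\sup_{[0,t_1]}\|w\|_{m+1+\alpha}\le CM$. The interpolation inequality
$$\|w\|_{m+1+\alpha/2}\le\delta\|w\|_{m+1+\alpha}+C_\delta\|w\|_{1+\alpha},$$
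with $\delta$ small, finishes the proof. ∎

Write $A_0=\operatorname{diag}(\Lambda^{m_1},\Lambda^{m_2})$.

**Proposition 5.** *Let $L(t)=A(t)+K(t)$ have the form (6), with $a_j,c_j\in C([0,\tau],\mathfrak h^{1+\alpha})$, $a_j>0$, and $K(t)$ compact and norm continuous in $t$. Then*
$$X\mapsto(X_t+LX,\ X(0))$$
*is an isomorphism from $\mathbb E_1$ onto $\mathbb E_0\times E_1$.*

*Proof.* For $X\in\mathbb E_1$, put
$$F=X_t+LX,\qquad M=\|F\|_{\mathbb E_0}+\|X(0)\|_{E_1},\qquad n(t)=\sup_{[0,t]}\|X\|_{E_1}.$$
Integrating the equation gives $\|X(t)\|_{E_0}\le CM+C\int_0^tn$.

The set $\{K(t)U:\ 0\le t\le\tau,\ \|U\|_{E_1}\le1\}$ is relatively compact in $E_0$. So, given $\varepsilon>0$, some Fejér mean $S:E_0\to E_1$ satisfies $\|(1-S)K(t)\|_{E_1\to E_0}\le\varepsilon$ for all $t$. Set $Y(t)=\int_0^tSKX\,ds$. Then $\|Y(t)\|_{E_1}\le C_\varepsilon\int_0^tn$, and
$$(\partial_t+A)(X+Y)=F-(1-S)KX+AY.$$
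Apply Lemma 4 to each component of $X+Y$. This gives
$$n(t)\le CM+C\varepsilon\,n(t)+C_\varepsilon\int_0^tn,$$
with $C$ independent of $\varepsilon$. Choose $C\varepsilon=1/2$, apply Gronwall's inequality, and bound $X_t$ using the equation. We obtain
$$\|X\|_{\mathbb E_1}\le C\big(\|X_t+LX\|_{\mathbb E_0}+\|X(0)\|_{E_1}\big).\tag{10}$$
So the map is injective and has closed range.

For $L=A_0$, the range contains $(SF,SX_0)$ for every $(F,X_0)\in\mathbb E_0\times E_1$ and every Fejér mean $S$: one solves an ordinary differential equation for each of finitely many Fourier coefficients. The range is thus dense, and the map is onto.

In general, every $L_r=(1-r)A_0+rL$, $0\le r\le1$, satisfies the hypotheses and hence (10). The constant is uniform in $r$, because (10) is stable under small perturbations and $[0,1]$ is compact. The method of continuity [GT, Theorem 5.2] carries surjectivity from $r=0$ to $r=1$. ∎

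## 5. Proof of the Theorem

Consider the map
$$\mathcal F(X,b)=\big(X_t+\Psi(X,b),\ X(0),\ b\big)\in\mathbb E_0\times E_1\times C([0,\tau],\mathfrak h^{2+\alpha}),$$
defined on the open set of paths $(X,b)\in\mathbb E_1\times C([0,\tau],\mathfrak h^{2+\alpha})$ with values in $\mathcal O$. It is analytic, because $\Psi$ is analytic and each path has compact range. Its derivative is triangular, and is invertible by Propositions 3 and 5. By the inverse function theorem, *$\mathcal F$ is a local analytic diffeomorphism at every point of its domain.*

**Local existence.** Fix $\tau<T$. By Proposition 5, there is $\bar X\in\mathbb E_1$ with
$$\bar X_t+A_0\bar X=A_0X_0-\Psi(X_0,b(0)),\qquad \bar X(0)=X_0.$$
Decrease $\tau$ so that $(\bar X,b)$ takes values in $\mathcal O$. The residual $R=\bar X_t+\Psi(\bar X,b)\in\mathbb E_0$ vanishes at $t=0$.

Put $R_\varepsilon(t)=R(\max\{t-\varepsilon,0\})$. By uniform continuity, $R_\varepsilon\to R$ in $\mathbb E_0$ as $\varepsilon\to0$. Since the range of $\mathcal F$ is open, for small $\varepsilon$ there is $X$ with $\mathcal F(X,b)=(R_\varepsilon,X_0,b)$. As $R_\varepsilon=0$ on $[0,\varepsilon]$, this $X$ solves (2) there. Proposition 3 supplies the potentials.

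**Uniqueness.** Let $X$ be a solution that stays in $\mathcal O$, and let $Y$ be any solution with the same data. The set of $t$ such that $X=Y$ on $[0,t]$ is closed in their common interval. Suppose that it contains a time $t_0$ other than the right endpoint.

For $t\in[t_0,t_0+\delta]$ with $\delta$ small, the segment from $(X(t),b(t))$ to $(Y(t),b(t))$ lies in $\mathcal O$. There $U=Y-X$ satisfies
$$U_t+LU=0,\qquad U(t_0)=0,\qquad L=\int_0^1D_X\Psi(X+rU,b)\,dr.$$
Averaging preserves the form (6), the positivity of $a_j$, and the compactness of $K$. Proposition 5 gives $U=0$ on $[t_0,t_0+\delta]$. Hence $X=Y$ on the whole common interval, and the potentials agree by Proposition 3.

The union of all solutions staying in $\mathcal O$ is therefore a solution, and it is the maximal one. This proves (a) and (b).

**Dependence on the data.** For $\tau<T_0$, invert $\mathcal F$ near $(X,b)|_{[0,\tau]}$. The solution with nearby data $(\tilde X_0,\tilde b)$ is the first component of $\mathcal F^{-1}(0,\tilde X_0,\tilde b)$. This proves (c). By Sections 2 and 3, the potentials pulled back to $\Sigma$ also depend analytically on the data.

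**Parabolicity.** Let $L=D_X\Psi$ at a point of $\mathcal O$, let $L_r$ be as above, and complexify the spaces. For $U\in E_1$ and $\operatorname{Re}\lambda\ge0$, apply (10) on $[0,1]$ to $e^{\lambda t}U$:
$$|\lambda|\|U\|_{E_0}+\|U\|_{E_1}\le C\|(\lambda+L_r)U\|_{E_0}+Ce^{-\operatorname{Re}\lambda}\|U\|_{E_1}.$$
For large $\operatorname{Re}\lambda$, the last term is absorbed. The range of $\lambda+A_0$ is then closed and contains all trigonometric polynomials, so it is $E_0$. By the method of continuity, $\lambda+L:E_1\to E_0$ is an isomorphism.

Thus $L$ is closed and densely defined, and $\|(\lambda+L)^{-1}\|_{E_0\to E_0}\le C/|\lambda|$ on a right half-plane. This is the standard characterization of (d); see [Am, Theorem I.1.2.2]. ∎

### Remark on maximality

This remark is not used above. It shows that (c) would be false if $T_0$ were defined without reference to $\mathcal O$.

Take $g=\gamma_1=\gamma_2=0$ and $\mu_+<\mu_-$. For constant $b$ we have $\Psi(X,b)=b\,\Psi(X,1)$. The open set $\mathcal U=\{X:(X,1)\in\mathcal O\}$ contains all flat states, since for these $\partial_yp_\pm=-\ell\mu_\pm$ with some $\ell>0$.

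A solution $Y$ in $\mathcal U$ with $b=1$ is analytic in $(s,x)$ after its initial time, by Angenent's parameter trick [An]. Indeed, taking the initial time to be $0$, the function $Y(\lambda s,x+\omega s)$ solves $Y_s+\lambda\Psi(Y,1)-\omega Y_x=0$ with the same initial value. By Proposition 5 and the implicit function theorem, it is analytic in $(\lambda,\omega)$ near $(1,0)$.

Now let $s(t)=\varepsilon(t-t^2/2)$ and $b(t)=s'(t)$, with $\varepsilon$ so small that a flat solution exists on $[0,3]$. Any solution $X:[0,3]\to\mathcal U$ equals $Y\circ s$ on $[0,1]$ and $\tilde Y\circ s$ on $[1,3]$. Here $Y$ and $\tilde Y$ solve the problem with $b=1$, on $[0,\varepsilon/2]$ and $[-3\varepsilon/2,\varepsilon/2]$ respectively. They have a common continuation past $\varepsilon/2$, so they agree by analyticity. Hence $X(0)=\tilde Y(0)$ is analytic in $x$.

Non-analytic initial data, however close to the flat state, therefore have no solution that stays near the flat solution on $[0,3]$.
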